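\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Base}{\mathcal{B}}
\newcommand{\Light}{\mathcal{L}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eu}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Stretch-Dependent Lower Bounds for\\ Degree Fault Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-degree fault tolerant ($f$-DFT) spanner approximates the distances of a graph after the failure of any edge set of maximum degree $f$.
Bodwin and Lopez recently showed that such spanners of stretch $2k-1$ can require $\Omega(f^{1-1/k}n^{1+1/k})$ edges.
We improve this bound by a factor polynomial in $k$ when the stretch is large.
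For $f\ge\log n$ and $(\log(n/f))^{1-o(1)}\le k\le\log(n/f)$, we give $n$-node graphs on which every $f$-DFT $(2k-1)$-spanner $H$ has
$$|E(H)|\ge k^{1/2-o(1)}\cdot f^{1-1/k}n^{1+1/k},$$
and a polynomial gain persists down to $k=(\log(n/f))^{9/10+\varepsilon}$.
These bounds are unconditional, and they exceed the one previously derived from the girth conjecture.
The graphs are lifts of a random rewriting system by a list-decodable code.
For a narrower range of $k$, an explicit construction from quaternions gives a polynomial gain for every $f\ge1$.
\end{abstract}

\section{Introduction}

\subsection{Spanners and Degree Fault Tolerance}

A $k$-spanner of a graph is a subgraph in which no distance has grown by more than a factor of $k$.
Every $n$-node graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}, and the girth conjecture of Erd\H{o}s would make this tight.
We consider spanners that survive a large number of edge failures, provided that few of them occur at any one node.

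\begin{definition}[Degree Fault Tolerant Spanners \cite{BHP24}]
A spanning subgraph $H$ of $G$ is an $f$-DFT $k$-spanner if
$$\dist_{H\setminus F}(u,v)\le k\cdot\dist_{G\setminus F}(u,v)$$
for all nodes $u,v$ and all $F\subseteq E(G)$ of maximum degree at most $f$.
\end{definition}

Bodwin, Haeupler, and Parter \cite{BHP24} introduced this model and proved that $O(k)^k\cdot f^{1-1/k}n^{1+1/k}$ edges always suffice for stretch $2k-1$.
Their lower bound relied on the girth conjecture.
Bodwin and Lopez removed that assumption by an analysis of the Wenger graphs.

\begin{theorem}[\cite{BL26}]\label{thm:bl}
For all positive integers $f,k$ and every prime $p$, there is a graph with $2fp^k$ nodes and $f^2p^{k+1}$ edges whose only $f$-DFT $(2k-1)$-spanner is itself.
Hence $\Omega(f^{1-1/k}n^{1+1/k})$ edges can be necessary.
\end{theorem}

\subsection{The Dependence on Stretch}

These results determine the exponents of $f$ and $n$, and they leave open the dependence on $k$.
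Throughout, logarithms are in base $2$, and we write
$$L:=\log(n/f),\qquad q:=(n/f)^{1/k},\qquad\text{so that}\qquad f^{1-1/k}n^{1+1/k}=fnq.$$
We assume $k\le L$, that is, $q\ge2$.
The \emph{gain} of a lower bound is its ratio to $fnq$.

For spanners that tolerate $f$ vertex faults, the gain is bounded by an absolute constant \cite{BP19}.
By the Moore bound, blowing up a graph of girth greater than $2k$ also gives only a constant gain.
At nearly logarithmic stretch, however, a larger gain follows from the work of Parter and Tzalik on blowups of the hypercube.

\begin{theorem}[\cite{PT25}]\label{thm:pt}
For all $n>f\ge1$, there is an $n$-node graph on which every $f$-DFT spanner of finite stretch has $\Omega(fn\log(n/f))$ edges.
\end{theorem}

The gain here is $\Omega(L/q)$, so this improves on Theorem \ref{thm:bl} only for $k>L/\log L$.
One can do slightly better by taking the quotient of a hypercube by a linear code of distance $2k+1$.
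The Gilbert--Varshamov bound then gives gain $\Omega(k/\sqrt q)$, which still requires $k>L/(2\log L)$.
Codes near the Hamming bound would give gain $\Omega(k)$, but they are not known to exist in general.

\subsection{Our Results}

Our main theorem replaces the polynomial loss in $q$ by a polylogarithmic one, once $f$ is moderately large.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds.
Let $n,f,k$ be positive integers with $k\le\log(n/f)$, and let $\ell:=\lceil\log(2kq)\rceil$.
Then there is an unweighted $n$-node graph on which every $f$-DFT $(2k-1)$-spanner $H$ has
$$|E(H)|\ge\Omega\left(\frac{\sqrt k}{\ell^{9/2}\log\ell\cdot q^{C/f^{1/3}}}\cdot f^{1-1/k}n^{1+1/k}\right).$$
The factor $q^{C/f^{1/3}}$ is $O(1)$ whenever $f\ge\ell^3$.
\end{theorem}

As $L\to\infty$, this has the following consequences.
\begin{itemize}
\item If $f\ge L^{3/10}$ and $k=\lfloor L^\beta\rfloor$ for a fixed $\beta\in(9/10,1)$, the gain is $\Omega(L^{5\beta-9/2}/\log L)$.
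\item If $f\ge L^{3/10}$ and $k=L^{1-o(1)}$, the gain is at least $k^{1/2-o(1)}$.
\item Fix any $A,\varepsilon>0$. If $k\ge L/(A\log L)$ and $f$ exceeds a constant depending on $A,\varepsilon$, the gain is at least $k^{1/2-\varepsilon}$.
\end{itemize}

Theorem \ref{thm:main} gives nothing new for $f=1$.
Our second result covers that case, in a narrower range of stretch.

\begin{theorem}\label{thm:one}
For all positive integers $n,f,k$ with $32k^{3/2}\le q\le k^3$, there is an explicit unweighted $n$-node graph on which every $f$-DFT $(2k-1)$-spanner $H$ has
$$|E(H)|\ge\Omega\left(\frac{k}{q^{1/3}}\cdot f^{1-1/k}n^{1+1/k}\right).$$
\end{theorem}

We do not determine the optimal dependence on $k$.
The Hamming bound suggests gain $\Omega(k)$ for all $f$ and all $k\le L$ as the natural target, and our results fall short of it.
In particular, they do not improve Theorem \ref{thm:bl} when $k\le L^{9/10}$.

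As in \cite{BL26,PT25}, we show that every edge $e$ is needed by finding a fault set $F_e$ that destroys the short paths between its endpoints.
For Theorem \ref{thm:main}, we begin with a graph in which most pairs of steps commute, so that balls grow much more slowly than the degree suggests.
We then lift it using a code that is only \emph{list}-decodable, up to radius slightly above $k$.
This avoids the Gilbert--Varshamov loss, but it leaves many short cycles.
The main work is to show that each of them can be cut near its middle, where list-decodability bounds the number of faults at a node.

\section{Proof of Main Result}

It will be convenient to include $e$ in its own fault set.

\begin{definition}[Critical Graphs]
A graph is \textbf{$(k,f)$-critical} if, for every edge $e=\{u,v\}$, some edge set $F_e$ of maximum degree at most $f$ meets every $u\leadsto v$ walk of length at most $2k-1$.
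\end{definition}

Most of this section proves the following statement.
Section \ref{sec:wrap} deduces Theorem \ref{thm:main} from it.

\begin{theorem}\label{thm:critical}
There is an absolute constant $C_0$ with the following property.
Let $k,\ell,t$ be integers and $Q\ge1$ a real number, with
$$k\ge C_0,\qquad 2\le t\le\ell,\qquad 2kQ\le2^\ell,\qquad \ell^9\le k.$$
Then there is a $(k,C_0t^2\log t)$-critical graph with at most $(C_0Q^{1+C_0/t})^k$ nodes and average degree $\Omega(Q\sqrt k/\ell^{5/2})$.
\end{theorem}

All implied constants are absolute.
Since $\ell>\log k$, we may assume that both $k$ and $\ell$ are large.

\subsection{Construction of the Base Graph}

\begin{itemize}
\item \textbf{(The parameters.)} Set
$$M:=\lfloor\sqrt{k/\ell}\rfloor,\qquad \alpha:=2\ell,\qquad K:=2^{M\ell},\qquad b:=\binom{M-1}{\alpha-1},\qquad Z:=\frac{12k}{M}.$$
Note that $K^M\le2^k$ and $\ell^4\le M\le Z\le12k/\ell^4$.

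\item \textbf{(The states.)} A \emph{state} is a vector in $[K]^M$. We call its $M$ coordinates \emph{registers}.

\item \textbf{(The rules.)} A \emph{rule} $g$ consists of a set $T_g$ of $\alpha$ registers, called its \emph{support}, and an unordered pair of vectors in $[K]^{T_g}$ that differ in every coordinate.
It \emph{applies} to a state whose restriction to $T_g$ is one of these two vectors, and it replaces that vector by the other.

\item \textbf{(The graph.)} Let $\Rules$ contain each rule independently with probability $\rho:=Q/(\alpha bK^\alpha)$.
The nodes of the base graph $\Base$ are the states.
Two states are adjacent if a rule of $\Rules$ takes one to the other.
\end{itemize}

An edge determines its rule, and the edges of any one rule form a matching.

\begin{lemma}[Degree of $\Base$]\label{lem:degree}
With probability at least $0.9$, the average degree of $\Base$ is $\Omega(Q\sqrt k/\ell^{5/2})$.
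\end{lemma}
\begin{proof}
The average degree is $2|\Rules|/K^\alpha$, and its expectation is
$$\rho\binom M\alpha(K-1)^\alpha=\frac{QM}{\alpha^2}\left(1-\frac1K\right)^\alpha=\Omega\left(\frac{Q\sqrt k}{\ell^{5/2}}\right).$$
Since $|\Rules|$ is binomial with large mean, the claim follows from Chebyshev's inequality.
\end{proof}

We record a walk in two ways: by the rules it uses, and by the values its registers take.

\begin{definition}[Classes and Place Graphs]
The \textbf{class} of a walk is the set of rules that it uses an odd number of times, also viewed as a vector in $\F_2^{\Rules}$.
A \textbf{place} is a pair $(j,a)\in[M]\times[K]$, and the places of a state $x$ are the $M$ pairs $(j,x_j)$.
For a set $U$ of rules, the \textbf{place graph} $\Pi(U)$ is the multigraph with one edge for each $g\in U$ and $j\in T_g$, joining the two places that $g$ exchanges on register $j$.
Isolated places are omitted.
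\end{definition}

During a walk with rule set $U$, each register traces a walk in $\Pi(U)$.
This gives the following \emph{parity property}: if $z$ is the class of an $x\leadsto x'$ walk, then every place of odd degree in $\Pi(z)$ is a place of $x$ or $x'$.
Also, $z\ne\emptyset$ if $x\ne x'$.

\subsection{Structure of Short Walks}

We first show that the place graphs of short walks are close to forests.
Call $\Base$ \textbf{tame} if, for every walk of length at most $4k$ with rule set $U$, the graph $\Pi(U)$ has cycle rank\footnote{The cycle rank is the number of edges, minus the number of nodes, plus the number of components. It does not increase on passing to a subgraph.} at most $Z$.

\begin{lemma}\label{lem:tame}
$\Base$ is tame with probability at least $0.9$.
\end{lemma}
\begin{proof}
Consider walks that may use any rule, whether or not it is in $\Rules$.
A \emph{coincidence} is a pair consisting of a step and a register, such that the step uses a rule for the first time and moves that register to a value it has held before.
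Adding the edges of $\Pi(U)$ in order of first use shows that its cycle rank is the number of coincidences.

Put $\xi:=K/(4k\alpha)\ge2^{M\ell/2}$.
Give a walk with $m$ distinct rules and $s$ coincidences the weight $\rho^m\xi^s$.
For a walk of length less than $4k$, the total weight of its one-step extensions is at most its own weight times
$$4k+\rho\binom M\alpha(K+4k\xi)^\alpha\le4k+\frac{\eu QM}{\alpha^2}\le2^{\ell+2}.$$
The first term accounts for old rules and the second for new ones.
So all walks of length at most $4k$ have total weight at most $K^M(4k+1)2^{4k(\ell+2)}\le2^{5k\ell}$.
A walk is present in $\Base$ with probability $\rho^m$.
Hence the expected number of present walks with more than $Z$ coincidences is at most $2^{5k\ell}\xi^{-Z}\le2^{-k\ell}$.
\end{proof}

\begin{lemma}[Few special places]\label{lem:special}
Let $\Pi$ be a multigraph of cycle rank at most $Z$, and let $X$ be a set of at most $3M$ places containing all its nodes of degree $1$.
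Call a node \textbf{special} if it is in $X$ or has degree at least $3$.
Then the degrees of the special nodes sum to $O(Z)$.
\end{lemma}
\begin{proof}
Discard isolated nodes.
We have $\sum_y(\deg y-2)\le2Z$, and the negative terms sum to at least $-3M$.
So the nodes of degree at least $3$ have total degree at most $3(2Z+3M)$.
The other special nodes have total degree at most $6M$, and $M\le Z$.
\end{proof}

The next lemma will let us describe a class without describing the rules that cancel out of it.
Let $z$ be the class of a walk $W$.
Orient each edge of $\Pi(z)$ in the direction in which its register first crosses it, and list the edges on each register in order of first crossing.
An edge is \textbf{regular} if its tail is the head of its predecessor in this list, and its head is not an endpoint of any earlier edge in the list.

\begin{lemma}[Few irregular edges]\label{lem:regular}
If $\Base$ is tame and $W$ has length at most $2k$, then all but $O(k/\ell)$ edges of $\Pi(z)$ are regular.
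\end{lemma}
\begin{proof}
An edge that fails the condition on its head gives a coincidence, so there are at most $Z$ such edges.
It remains to treat the condition on tails.

Let $U$ be the rule set of $W$, and let $X$ consist of the places of its first and last states.
Obtain $\Pi'$ from $\Pi(U)$ by repeatedly deleting a node of degree $1$ outside $X$.
By parity, no edge of $\Pi(z)$ is ever deleted.
If we ignore excursions into the deleted trees, each register traces a walk in $\Pi'$ that starts in $X$.
By Lemma \ref{lem:special}, the edges of $\Pi'$ split into $O(Z)$ \emph{threads}: paths, possibly closed, with special ends and no special interior nodes.
Put $\lambda:=\alpha\ell$.
Only $O(Z\lambda)=O(k/\ell)$ edges have fewer than $\lambda$ edges of their thread on one side.

Let $\eta$ be any other edge of $\Pi(z)$, let $y$ be its tail, and let $\eta'$ be the second edge of $\Pi'$ at $y$.
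By parity, $\eta'$ is in $\Pi(z)$.
The register first reached $y$ at its first crossing of $\eta'$, and by then it had crossed every edge between $y$ and that end of the thread.
Suppose that $\eta'$ is not the predecessor of $\eta$.
Then, before crossing any further new edge of $\Pi'$, the register must return to that end of the thread.
This takes at least $\lambda$ moves, which we charge to $\eta$.

The charged moves lie between the first crossing of $\eta'$ and the next first crossing in $\Pi'$ on that register.
Since $\eta'$ determines $\eta$, no move is charged twice.
The registers make at most $2\alpha k$ moves in total, so there are at most $2\alpha k/\lambda=2k/\ell$ such edges $\eta$.
\end{proof}

\subsection{Finding the Middle of a Walk}

In this subsection we assume that $\Base$ is tame.
Walks of the same class can use its rules in many different orders.
Our goal is to find a few rules that measure the progress of all of these walks at once.
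This fails for portions of a walk that stay inside half of the registers, so we set those aside.
They will cost nothing when we count classes.

\begin{definition}[Narrow Sets]
A set $N$ of rules is \textbf{narrow} if there is a family of at most $\alpha|N|/(4M)$ sets of registers, each of size at most $M/2$, such that the support of every rule in $N$ lies in a member of the family.
\end{definition}

\begin{lemma}[Progress weights]\label{lem:weights}
Let $c$ be the class of an $x\leadsto x'$ walk of length at most $2k$.
There are weights $\phi(g)\in[0,4M]$, zero for $g\notin c$, with the following properties, where $\phi(z):=\sum_{g\in z}\phi(g)$.
\begin{enumerate}
\item At most $O(\log t)$ rules of positive weight apply to any one state.
\item $\phi(c)\le|c|$.
\item If $z$ is the class of a walk of length at most $2k$ starting at $x$ or $x'$, then there is a narrow set $N\subseteq z\cap c$ with
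$$|(z\cap c)\setminus N|\le\phi(z)+O(k/t).$$
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Arcs.}
By parity, each component of $\Pi(c)$ has at most two odd nodes, and so it has an Euler trail.
At most $Z$ components contain a cycle, and at most one per register is a tree.
Cut the Euler trails into \emph{arcs} of $4M$ consecutive edges, leaving at most $4M(Z+M)$ edges over.
The edges of an arc lie on one register, so they come from $4M$ distinct rules, which we call the rules of the arc.
Each rule belongs to at most $\alpha$ arcs, and there are at most $\alpha|c|/(4M)$ arcs.
An arc is \emph{wide} if the supports of its rules cover more than $M/2$ registers.

\emph{Marks.}
Call an edge of $\Pi(c)$ \emph{good} if both its ends have degree at most $2$ in $\Pi(c)$.
By Lemma \ref{lem:special}, all but $O(Z)$ edges are good.
A register $i$ is \emph{usable} for an arc if some rule of the arc has a good edge on register $i$.
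Each edge that is not good affects one register in at most $\alpha$ arcs.
So all but $O(\alpha Z/M)=O(Z)$ wide arcs have at least $M/4$ usable registers.

A sample of $\lceil3\log t\rceil$ independent uniform registers misses a given set of $M/4$ registers with probability at most $1/t$.
We can therefore fix a set $I$ of $O(\log t)$ registers that contains a usable register for all but
\begin{equation}\label{eq:unmarked}
O(Z)+\frac{\alpha|c|}{4Mt}
\end{equation}
of the wide arcs.
For each wide arc with a usable register in $I$, choose as its \emph{mark} one of its rules that has a good edge on a register of $I$.
Define
$$\phi(g):=\frac{4M}{\alpha}\cdot(\text{number of arcs whose mark is }g).$$
Then $\phi(g)\le4M$, and property 2 follows from the bound on the number of arcs.
If a mark applies to a state $y$, it has a good edge at $(i,y_i)$ for some $i\in I$.
There are at most $2|I|$ such edges, which proves property 1.

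\emph{Split arcs.}
Now fix $z$ as in property 3.
The walks defining $c$ and $z$ share an endpoint, so they combine into a walk of length at most $4k$.
Thus $\Pi(c\cup z)$ has cycle rank at most $Z$.
Its nodes of degree $1$ lie in the set $X$ of places of the at most three endpoints of these walks, so Lemma \ref{lem:special} applies to it.

Call an arc \emph{split} if some but not all of its rules are in $z$.
A split arc has two consecutive edges, meeting at a place $y$, of which exactly one is in $\Pi(z)$.
If $y\notin X$, then parity gives another edge of $\Pi(z)$ at $y$, so $y$ has degree at least $3$ in $\Pi(c\cup z)$.
In either case $y$ is special.
The trails pass through $y$ at most $\deg y$ times, so there are $O(Z)$ split arcs.

Let $N$ consist of the rules of those arcs that are not wide and have all their rules in $z$.
If there are $J$ such arcs, then $4MJ\le\alpha|N|$, so $N$ is narrow.
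Each rule of $(z\cap c)\setminus N$ has $\alpha$ edges in $\Pi(c)$.
Each of these edges is left over, or lies in a split arc, an unmarked wide arc, or an arc whose mark is in $z$.
Arcs of the last kind contain $\alpha\phi(z)$ edges in total.
Using \eqref{eq:unmarked}, we get
$$\alpha\,|(z\cap c)\setminus N|\le\alpha\phi(z)+O(MZ)+\alpha|c|/t.$$
Since $MZ/\alpha=6k/\ell\le6k/t$ and $|c|\le2k$, property 3 follows.
\end{proof}

Fix such weights for each triple $(x,x',c)$, and let $C_1$ be a sufficiently large absolute constant.

\begin{definition}[Light Classes]
The class $z$ of a walk of length at most $2k$ is \textbf{light} if it contains a narrow set $N$ with $|z\setminus N|\le k+C_1k/t$.
We write $\Light$ for the set of light classes.
\end{definition}

\begin{lemma}[Middle steps]\label{lem:middle}
Let $W$ be an $x\leadsto x'$ walk of length at most $2k$ whose class $c$ is not light.
Then $W$ has a step, which we call a \textbf{middle step}, such that its rule has positive weight, and splitting $W$ at either end of this step gives two walks with light classes.
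\end{lemma}
\begin{proof}
Split $W$ at any point, and let $z,z'$ be the classes of the two pieces.
Then $z+z'=c$, so $\phi(z)+\phi(z')=\phi(c)$.
A rule in $z\setminus c$ also lies in $z'$, so $W$ uses it at least twice.
This gives $|c|+2|z\setminus c|\le2k$.
If $\phi(z)\le\phi(c)/2+4M$, then Lemma \ref{lem:weights} gives a narrow set $N\subseteq z$ with
$$|z\setminus N|\le\left(k-\frac{|c|}2\right)+\frac{|c|}2+4M+O(k/t)\le k+C_1k/t,$$
and so $z$ is light.
The same holds for $z'$, by reversing the second piece.

If $\phi(c)=0$, taking the first piece to be all of $W$ would show that $c$ is light.
So $\phi(c)>0$, and there is a first step after which the class of the prefix has weight greater than $\phi(c)/2$.
The rule of this step has weight in $(0,4M]$.
Hence, at either end of the step, both $\phi(z)$ and $\phi(z')$ are within $4M$ of $\phi(c)/2$.
\end{proof}

\subsection{Counting Light Classes}

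Although $\Base$ has degree about $QM/\alpha^2$, the number of classes grows only by a factor of $O(Q)$ per step.
This is the source of our gain.
The layering in the next proof is the normal form of Cartier and Foata \cite{CF69} for partially commuting letters.

\begin{lemma}\label{lem:count}
With probability at least $0.8$, the graph $\Base$ is tame and $|\Light|\le2^{O(k)}Q^{k+C_1k/t}$.
\end{lemma}
\begin{proof}
We define a family of descriptions, independent of $\Rules$, that covers every light class when $\Base$ is tame.
Fix $m=|z|\le2k$ and $\nu=|N|$, where $m\ge1$ and $m-\nu\le k+C_1k/t$.
Order the rules of $z$ by first use in a walk of length at most $2k$ with class $z$.
Put each rule in the layer just after the highest layer containing an earlier rule whose support meets its own, or in layer $1$ if there is none.
Supports within a layer are disjoint, and the layers determine the order of the edges on each register.
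A description has three parts.

\begin{itemize}
\item \textbf{(The supports.)}
There are at most $2^m$ choices for the layer sizes $m_1,m_2,\dots$.
Name each rule in layer $1$ by a register of its support, and each rule in layer $i+1$ by a register that it shares with layer $i$.
Proceeding layer by layer, the choices of names contribute a factor of
$$\binom M{m_1}\prod_{i\ge1}\binom{\alpha m_i}{m_{i+1}}\le\binom{M+\alpha m}{m}\le\eu^M(\eu\alpha)^m.$$
Given its name, a support has at most $b$ possibilities.

We also record which rules are in $N$, in at most $2^m$ ways.
Finally we record a family of $J:=\lfloor\alpha\nu/(4M)\rfloor\le k/2$ sets, padded with empty sets if needed, which witnesses that $N$ is narrow.
There are at most $2^{MJ}\le2^{\alpha\nu/4}$ such families.
Given the family, a named rule of $N$ has at most $J2^{-(\alpha-1)}b\le k2^{-\alpha}b$ possible supports.
Since $k2^{-3\alpha/4}\le1/Q$, this part has at most
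$$\eu^M(4\eu\alpha b)^mQ^{-\nu}$$
possibilities in total.

\item \textbf{(The incidences.)}
We list the irregular edges of $\Pi(z)$.
For each of their ends, we record an earlier endpoint equal to it, or that there is none.
This determines which of the $2\alpha m$ endpoints coincide.
By Lemma \ref{lem:regular}, there are $O(k/\ell)$ entries, each with $(2\alpha m)^{O(1)}=2^{O(\ell)}$ possibilities.
So this part has $2^{O(k)}$ possibilities.

\item \textbf{(The values.)}
The graph $\Pi(z)$ has $\alpha m$ edges and at most $2M$ nodes of degree $1$, so it has at most $\alpha m+M$ nodes.
Their values can be chosen in at most $K^{\alpha m+M}$ ways.
\end{itemize}

Keep only the descriptions that specify $m$ distinct rules.
These rules all lie in $\Rules$ with probability $\rho^m$.
So the expected number of descriptions realized in $\Rules$ is at most
$$\eu^M(4\eu\alpha b)^mQ^{-\nu}\cdot2^{O(k)}\cdot K^{\alpha m+M}\rho^m\le2^{O(k)}Q^{m-\nu}\le2^{O(k)}Q^{k+C_1k/t}.$$
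Now sum over $m$ and $\nu$, add the empty class, and apply Markov's inequality and Lemma \ref{lem:tame}.
\end{proof}

From now on, fix an outcome of $\Rules$ for which the conclusions of Lemmas \ref{lem:degree} and \ref{lem:count} both hold.

\subsection{The Lifted Graph and its Fault Sets}

We need a linear map that nearly distinguishes the light classes.
The following is the potential argument of Guruswami, H\aa stad, Sudan, and Zuckerman \cite{GHSZ02}; see \cite{JKZ25} for its use in hashing arbitrary sets.
We include the short proof.

\begin{lemma}[List decoding]\label{lem:hash}
Let $B:=\max\{|\Light|,2\}$.
There is a linear map $h:\F_2^{\Rules}\to\F_2^r$ with $2^r\le2B^{1+1/t}$, each of whose fibers contains at most $5t$ light classes.
\end{lemma}
\begin{proof}
Put $a:=B^{1/t}$ and $r:=\lceil\log(aB)\rceil$.
If $|\Rules|\le r$, take $h$ injective.
Otherwise, for a linear surjection $h$, let $\Psi$ be the mean of $\psi(y):=a^{|\Light\cap h^{-1}(y)|}$ over its range.
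Taking the quotient of the range by a nonzero vector $w$ changes $\Psi$ to $\mathbb E_y[\psi(y)\psi(y+w)]$.
This expression has mean $\Psi^2$ over all $w$, and it is at least $\Psi^2$ at $w=0$.
So some nonzero $w$ makes it at most $\Psi^2$.

The identity map has $\Psi\le1+aB2^{-|\Rules|}$.
After $|\Rules|-r$ quotients, we have $\Psi\le\exp(aB2^{-r})\le\eu$.
Then every $y$ satisfies $\psi(y)\le\eu2^r\le B^5=a^{5t}$.
\end{proof}

Let $G$ be the graph on $[K]^M\times\F_2^r$ that joins $(x,y)$ to $(x',y+h(g))$ whenever a rule $g\in\Rules$ takes $x$ to $x'$.
A walk in $G$ projects to a walk in $\Base$, and we use the same terms for both.
A walk of class $z$ changes the second coordinate by $h(z)$.

\begin{definition}[Fault Set $F_e$]
For each nonempty light class $c$, fix a rule $g_c\in c$.
Given an edge $e=\{u,v\}$ of $G$, consider every $u\leadsto v$ walk $W$ of length at most $2k-1$.
Its class $c$ is nonempty, since $u$ and $v$ have different states.
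\begin{itemize}
\item If $c$ is light, put in $F_e$ all edges of $G$ whose rule is $g_c$.
\item Otherwise, put in $F_e$ the edge of $G$ used by one middle step of $W$.
\end{itemize}
\end{definition}

By construction, $F_e$ meets every such walk.
It remains to bound its degree.

\begin{lemma}[Degree of $F_e$]\label{lem:fe}
The set $F_e$ has maximum degree $O(t^2\log t)$.
\end{lemma}
\begin{proof}
All $u\leadsto v$ walks have classes in the same fiber of $h$.
At most $5t$ of these classes are light, and each contributes one matching to $F_e$.

Now fix a node $w$, and suppose that a walk of class $c$ contributes a middle step incident to $w$.
By Lemma \ref{lem:middle}, we have $c=z+z'$, where $z$ and $z'$ are light classes of walks $u\leadsto w$ and $w\leadsto v$.
The nodes $u,v,w$ determine $h(z)$ and $h(z')$, so there are at most $(5t)^2$ possibilities for $c$.
For each of them, only $O(\log t)$ rules of positive weight apply at $w$, by Lemma \ref{lem:weights}.
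Each such rule gives one edge at $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The graph $G$ is $(k,O(t^2\log t))$-critical by Lemma \ref{lem:fe}, and it has the same average degree as $\Base$.
By Lemmas \ref{lem:count} and \ref{lem:hash}, its number of nodes is $K^M2^r\le2^{O(k)}Q^{k+O(k/t)}$.
\end{proof}

\subsection{Proof Wrapup}\label{sec:wrap}

We pass to larger fault degrees by the usual cloud blowup \cite{BDPV18,BHP24,BL26}.

\begin{lemma}[Cloud blowup]\label{lem:blowup}
Let $1\le f_0\le f$, and suppose that some $(k,f_0)$-critical graph $G$ has at most $n/f$ nodes and average degree $d$.
Then some $n$-node graph with $\Omega(dfn/f_0)$ edges is its own only $f$-DFT $(2k-1)$-spanner.
\end{lemma}
\begin{proof}
Replace each node of $G$ by $\lfloor f/f_0\rfloor$ copies, and each edge by a complete bipartite graph.
Given a copy $\widehat e$ of an edge $e$, fail all copies of edges of $F_e$ other than $\widehat e$.
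These faults have degree at most $f$.
A path of length at most $2k-1$ between the ends of $\widehat e$ projects to a walk that meets $F_e$.
So the path either contains a fault or uses $\widehat e$, and every spanner must keep $\widehat e$.

The blowup has at most $n$ nodes and average degree $\Omega(df/f_0)$.
Take as many disjoint copies of it as fit, which covers at least $n/2$ nodes, and add isolated nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:pt} gives gain $\Omega(k/q)$.
This proves the claim when $q$ is bounded by a constant.
It also does so when $f$ is bounded by a constant, since we may then take $C\ge f^{1/3}$.
If $k<\ell^9$ or $k$ is bounded by a constant, the claimed gain is $O(1)$.
In that case we use disjoint copies of the graph of Theorem \ref{thm:bl}, with a prime $p\in[q/4,q/2]$.

So assume that $q,f,k$ are large and $k\ge\ell^9$.
Put
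$$t:=\min\{\ell,\lfloor f^{1/3}\rfloor\},\qquad Q:=(q/C_0)^{1/(1+C_0/t)},\qquad f_0:=C_0t^2\log t.$$
Then $1\le Q\le q$, and $f_0\le t^3\le f$ because $t$ is large.
Theorem \ref{thm:critical} gives a $(k,f_0)$-critical graph on at most $q^k=n/f$ nodes.
Since $q^{1/\ell}\le2$, we have
$$Q=\Omega\big(q^{1-C_0/t}\big)=\Omega\big(q^{1-2C_0/f^{1/3}}\big).$$
As $f_0=O(\ell^2\log\ell)$, Lemma \ref{lem:blowup} gives a lower bound of
$$\Omega\left(\frac{Q\sqrt k}{\ell^{5/2}}\cdot\frac{fn}{\ell^2\log\ell}\right)=\Omega\left(\frac{\sqrt k}{\ell^{9/2}\log\ell\cdot q^{2C_0/f^{1/3}}}\cdot fnq\right)$$
edges, as required.
\end{proof}

\section{An Explicit Construction for All Fault Degrees}

We now prove Theorem \ref{thm:one}.
The groups below are the quaternionic lattices studied by Rungtanapirom, Stix, and Vdovina \cite{RSV19}.
The norm calculation adapts the girth argument of Lubotzky, Phillips, and Sarnak \cite{LPS88}.
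We apply it to $k$ families of generators at once, at the cost of one parity bit per family.

\begin{itemize}
\item \textbf{(The ring.)} Let $p>k$ be an odd prime, and write $\bar a:=a^p$ for $a\in\F_{p^2}$.
Let $R$ be the ring of polynomials in $T$ over $\F_{p^2}$ with $Ta=\bar aT$.
It has no zero divisors, and its center is $\F_p[s]$, where $s:=T^2$.
For $A,B\in\F_{p^2}[s]$, put $(A+BT)^*:=\bar A-BT$.
The trace $\gamma+\gamma^*$ and the norm $\gamma\gamma^*$ are central, and the norm is multiplicative.

\item \textbf{(The generators.)} For each $i\in\{1,\dots,k\}\subseteq\F_p$, the $p+1$ elements $g_a:=1+aT$ with $a\bar a=i$ are the generators of \emph{type} $i$.
They have norm $g_ag_{-a}=1-is$.

\item \textbf{(The graph.)} Let $\Gamma$ be the group of elements of $R/(T^{k+1})$ with constant term $1$, modulo those that come from $\F_p[s]$.
Let $G$ be the Cayley graph on $\Gamma\times\F_2^k$ in which a generator of type $i$ also flips the $i$th bit.
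\end{itemize}

The graph $G$ has degree $k(p+1)$, and it has $2^kp^{2k-\lfloor k/2\rfloor}\le2^kp^{(3k+1)/2}$ nodes.

\begin{lemma}\label{lem:closed}
The product $\gamma\in R$ of the generators along a closed walk of length at most $2k$ in $G$ is central.
\end{lemma}
\begin{proof}
Each type occurs an even number of times.
So $\gamma\gamma^*=P^2$ for some $P\in\F_p[s]$ with $P(0)=1$ and $\deg P\le k$.
Also $\gamma\equiv S\pmod{T^{k+1}}$ for some $S\in\F_p[s]$ with $S(0)=1$.
Taking norms gives $S^2\equiv P^2$, and $S+P$ is invertible modulo $T^{k+1}$.
Hence $\gamma\equiv P\pmod{T^{k+1}}$, and $s^{k+1}$ divides
$$(\gamma-P)(\gamma-P)^*=P\cdot(2P-\gamma-\gamma^*).$$
The last factor has degree at most $k$ in $s$, and $P(0)=1$, so that factor is zero.
Since $R$ has no zero divisors, $\gamma=P$.
\end{proof}

\begin{lemma}\label{lem:quat}
The graph $G$ is $(k,1)$-critical.
\end{lemma}
\begin{proof}
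Let $\widetilde G$ be the Cayley graph of the group generated by the $g_a$ in $(R\otimes_{\F_p[s]}\F_p(s))^\times/\F_p(s)^\times$.
A central product of generators has constant term $1$ and square norm, so it is trivial in $\Gamma\times\F_2^k$.
Thus $\widetilde G$ covers each component of $G$.
By Lemma \ref{lem:closed}, the covering is injective on balls of radius $k$, and closed walks of length at most $2k$ lift to closed walks.

Let $e=\{u,v\}$ be an edge of type $i$, with a lift $\widetilde e=\{\widetilde u,\widetilde v\}$.
Let $\mathcal O$ be the completion of $\F_p[s]$ at $1-is$.
The ring $R/(1-is)$ is a quaternion algebra over a finite field, so it is split, and $R\otimes\mathcal O\cong M_2(\mathcal O)$.
Map each node $\gamma$ of $\widetilde G$ to the class of the lattice $\gamma\mathcal O^2$ in the Bruhat--Tits tree \cite[Chapter II]{Serre80}.
Generators of other types are units, so their edges are contracted to nodes.
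A generator of type $i$ has determinant $1-is$, so its edges map to tree edges.
Distinct generators $g_a,g_{a'}$ of type $i$ lead to distinct neighbors in the tree, since
$$g_{-a'}g_a=1-a'\bar as+(a-a')T$$
is not divisible by $1-is$.
So the edges of $\widetilde G$ with the same image as $\widetilde e$ form a matching, which meets every $\widetilde u\leadsto\widetilde v$ walk.

Take the edges of this matching that lie in the ball of radius $k$ around $\widetilde u$, and let $F_e$ be their projection to $G$.
By injectivity, $F_e$ is a matching.
A $u\leadsto v$ walk of length at most $2k-1$, together with $e$, lifts to a closed walk in this ball.
Hence the walk meets $F_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Choose a prime $p$ with $\frac12(q/4)^{2/3}<p\le(q/4)^{2/3}$.
The assumptions on $q$ give $2k<p\le k^2$, and so $p^{1/(2k)}\le2$.
Thus $G$ has at most $(4p^{3/2})^k\le n/f$ nodes and degree $\Omega(kq^{2/3})$.
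Lemmas \ref{lem:quat} and \ref{lem:blowup} give a lower bound of $\Omega(kq^{2/3}fn)$ edges.
\end{proof}

\end{document}
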